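\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Cylindrical contact homology and solid torus covers]{The cylindrical contact homology of closed hypertight 3-manifolds and their solid torus covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\begin{abstract}
We express the cylindrical contact homology of any hypertight contact structure on a closed hyperbolic $3$-manifold, in every free homotopy class, in terms of convex surface theory. In the classes $g^{\pm k}$ its rank is given by the slope and the division number at infinity of the open solid torus which covers the manifold and has fundamental group $\langle g\rangle$. The homology in each class lies in one degree. It vanishes in the classes $g^{\pm1}$ exactly when this solid torus is exhausted by standard neighborhoods of Legendrian knots. On any closed aspherical universally tight $3$-manifold, the failure of this condition forces a closed Reeb orbit in the class $g$ or $g^{-1}$ for every contact form.
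\end{abstract}

\maketitle

\section{Introduction}

Cylindrical contact homology goes back to Eliashberg, Givental and Hofer \cite{EGH}. Its chain complex is generated by closed Reeb orbits and splits according to their free homotopy classes. We call a contact form \emph{hypertight} if it is nondegenerate and has no contractible closed Reeb orbit. For such forms on closed $3$-manifolds, Bao and Honda \cite{BH} and Hutchings and Nelson \cite{HN1,HN2} constructed the homology and showed that it depends only on the contact structure.

The calculations on closed $3$-manifolds that we know of start from a well understood Reeb flow. They concern special contact structures on toroidal manifolds \cite{BC}, certain open books \cite{CH}, Brieskorn manifolds \cite{HM}, and Anosov or pseudo-Anosov Reeb flows \cite{Al,CP,BTZ}. The sutured theory of Colin, Ghiggini, Honda and Hutchings \cite{CGHH} brought the invariant closer to the cut-and-paste methods of contact topology. Within that theory Golovko \cite{Go} treated a family of universally tight solid tori, and found an answer which depends only on the slope and the number of the sutures. Further solid tori were treated by Vaugon \cite{Va}.

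Here we show that a formula of the same shape holds on closed manifolds, and that it requires no knowledge of the Reeb flow. Let $(M,\xi)$ be closed, aspherical and universally tight, as it is whenever it has a hypertight form. For $1\neq g\in\pi_1(M)$, let $Y_g$ be the cover with fundamental group $\langle g\rangle$. It is an open solid torus. Consider the compact solid tori $H\subset Y_g$ which are isotopic to a neighborhood of the core and have convex boundary. Each has $2n(H)$ dividing curves of some slope $\sigma(H)\in\Q$, where integer slopes are longitudinal. Following Tripp \cite{Tr}, define the \emph{slope} and the \emph{division number at infinity} by
\[
s(Y_g)=\sup_H\sigma(H)\in\R\cup\{\infty\},\qquad
d(Y_g)=\sup_{K\ \mathrm{compact}}\ \min_{H\supset K}n(H).
\]
The slope is \emph{attained} if it equals some $\sigma(H)$. A change of longitude shifts it by an integer. Our main result is the following.

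\begin{theorem}\label{main}
Let $\xi$ be a contact structure on a closed $3$-manifold $M$ which admits a hypertight form. Let $1\ne g\in\pi_1(M)$ and $k\geq1$, and assume that the centralizer of $g^k$ is $\langle g\rangle$. Put $s=s(Y_g)$. Then
\[
\dim\Big(HC^{cyl,g^k}(M,\xi)\oplus HC^{cyl,g^{-k}}(M,\xi)\Big)=
\begin{cases}
d(Y_g)-1, & \text{if $s$ is attained and $ks\in\Z$;}\\
0, & \text{if $s=\infty$;}\\
1, & \text{otherwise.}
\end{cases}
\]
Each summand is concentrated in a single degree. The Conley--Zehnder index is even in the first case and odd in the last.
\end{theorem}

Theorem~\ref{refined} determines the two summands separately. If $M$ is hyperbolic, every nontrivial free homotopy class has the form considered here, so the whole of the cylindrical contact homology is described.

Call $Y_g$ \emph{standard} if it is exhausted by standard neighborhoods of Legendrian knots isotopic to the core.

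\begin{corollary}\label{vanishing}
Let $(M,\xi)$ be as in Theorem~\ref{main}, and let $g\neq1$ generate its centralizer. Then $HC^{cyl,g}(M,\xi)=HC^{cyl,g^{-1}}(M,\xi)=0$ if and only if $Y_g$ is standard.
\end{corollary}

The dynamical half of this statement needs no hypothesis on the contact form or on the centralizer. It is a counterpart, for a prescribed homotopy class, of the characterization of the ball by Eliashberg and Hofer \cite{EH}.

\begin{theorem}\label{forcing}
Let $\xi$ be a universally tight contact structure on a closed aspherical $3$-manifold $M$, and let $1\neq g\in\pi_1(M)$. If $Y_g$ is not standard, then every contact form for $\xi$ has a closed Reeb orbit freely homotopic to $g$ or to $g^{-1}$. The form may be degenerate and may have contractible orbits.
\end{theorem}

The proof has two parts. In Section~\ref{sec:construction} we use the classification of Giroux and Honda to build explicit contact forms on every universally tight open solid torus of finite slope. In Section~\ref{sec:calculation} we show that such a form has the same homology as the lift of a hypertight form on $M$. The ratio of the two forms need not be bounded, and an interpolation between them may have contractible orbits. We arrange that the holomorphic curves never see these orbits.

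Contact homology of open manifolds was defined before for particular domains \cite{EKP} and for manifolds which are convex at infinity \cite{FH}. The covers $Y_g$ are not assumed to be convex at infinity, and $d(Y_g)$ can be infinite. Our confinement estimate is a crossing energy bound in the spirit of Ginzburg and G\"urel \cite{GG}. Stretching the neck to find orbits of a form for which the homology is not defined is a familiar device; see \cite{Mo,Al}. For Anosov flows, Bowden and Colin \cite{BoC} recently replaced arguments using contact homology by classical contact topology.

Colin and Honda \cite[Conjecture 2.10]{CH} conjectured that the contact homology of a universally tight hyperbolic $3$-manifold grows exponentially. We do not prove this, and we do not show that some $Y_g$ must be nonstandard. Corollary~\ref{vanishing} turns the question of which classes contribute into one about convex tori.

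\section{Background}\label{sec:background}

Contact structures are positive and cooriented, and homology has rational coefficients.

Suppose that $M$ has a hypertight form. By Hofer's theorem \cite{Hof}, $\pi_2(M)=0$, the group $\pi_1(M)$ is infinite, and all finite covers are tight. Since $\pi_1(M)$ is residually finite, $\xi$ is universally tight. For any closed oriented aspherical $M$, the cover $Y_g$ is diffeomorphic to $\R^2\times S^1$. This is elementary if $M$ is hyperbolic, and in general it follows from the tameness of covers with finitely generated fundamental group \cite{Ca}.

From now on $Y\cong\R^2\times S^1$ carries a universally tight contact structure $\xi$, and $\g$ is a generator of $\pi_1(Y)$. We write $Y^k$ for the $k$-fold cover of $Y$.

\subsection{Review of convex solid tori}

A \emph{core torus} is a solid torus $H\subset Y$ which is ambient isotopic to $D^2\times S^1$ and has convex boundary. Its dividing set consists of $2n(H)$ parallel curves, each going $p$ times along the meridian and $q\geq1$ times along the longitude. We put $\sigma(H)=p/q$; this is the reciprocal of the convention in \cite{Go}.

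The basic example is
\[
N=\big(\R^2\times S^1,\ \ker(d\theta+x\,d\vartheta)\big),\qquad x=r^2,
\]
where $(r,\vartheta)$ are polar coordinates. The characteristic foliation of the torus $\{x=c\}$ has slope $-1/c$. For $\sigma<0$ let $N(\sigma)=\{x\leq-1/\sigma\}$.

We need three facts from \cite{Gi1,Gi2,Hon}. By Giroux's flexibility theorem, characteristic foliations on convex boundaries can be matched by $C^0$-small isotopies through convex surfaces, and we do so without comment. In Facts~\ref{f2} and~\ref{f3} and in Section~\ref{sec:normal}, contactomorphisms may reverse the coorientation.

\begin{fact}[{\cite[Sections 4 and 5]{Hon}}]\label{f1}
Every compact subset of $Y$ lies in the interior of a core torus. Every core torus contains in its interior a core torus with the same slope and $n=1$. If $H\subset\inte H'$, then $\sigma(H)\leq\sigma(H')$. Every rational number strictly between these slopes is the slope of a core torus with $n=1$ lying between $H$ and $H'$.
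\end{fact}

\begin{fact}[{\cite[Theorems 2.2, 2.3, 4.25 and Proposition 5.1]{Hon}}]\label{f2}
Let $n(H)=1$, and choose the longitude so that $\sigma=\sigma(H)\in[-1,0)$. Then $H$ is contactomorphic to a convex perturbation of $N(\sigma)$. If $\sigma=-1$, it is a standard neighborhood of a Legendrian knot. If $\sigma>-1$, then in any decomposition of $H$ into a standard neighborhood of slope $-1$ and basic slices, all the slices have the same sign. A minimally twisting layer $T^2\times I$ made of slices of one sign is determined, relative to its boundary, by that sign.
\end{fact}

The assertion about signs uses the universal tightness of $H$.

\begin{fact}[{\cite[Section 5.3]{Hon}, \cite[Section 2.1]{HKM}}]\label{f3}
Suppose that $H\subset\inte H'$ and $\sigma(H)=\sigma(H')$. Then $H'\setminus\inte H$ is contactomorphic, relative to the boundary, to an $S^1$-invariant structure on $A\times S^1$, where $A$ is an annulus and the circles are parallel to the dividing curves. The Legendrian circles lie over a union of arcs in $A$, at least two of which cross $A$. The torus over a core curve of $A$ which meets these arcs transversely in $2n$ points is convex with $2n$ dividing curves.
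\end{fact}

\subsection{Review of cylindrical contact homology}\label{sec:hc}

A \emph{cylindrical pair} $(\alpha,J)$ consists of a contact form and an $\R$-invariant almost complex structure on the symplectization. We require that $J\partial_a=R_\alpha$, where $a$ is the $\R$-coordinate, or \emph{height}, and that $J$ restricts to a $d\alpha$-compatible complex structure on $\xi$. The action of an orbit is $\A(\gamma)=\int_\gamma\alpha$.

For a hypertight form and generic $J$, the complex of \cite{HN1} is generated by the good orbits, that is, those which are not even covers of negative hyperbolic orbits. Its differential is
\begin{equation}\label{diff}
\langle\partial\gamma,\gamma'\rangle=\sum_u\epsilon(u)\,\frac{m(\gamma)}{m(u)}.
\end{equation}
Here $u$ runs over the index one cylinders from $\gamma$ to $\gamma'$ modulo translation, $m$ is the covering multiplicity, and the signs come from coherent orientations \cite{BM}.

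\begin{fact}[{\cite[Lemma 2.5 and Section 4]{HN1}, \cite[Proposition 2.10]{Mo}}]\label{f4}
For generic $J$, every nontrivial cylinder between nondegenerate orbits has index at least one, and those of index one are regular. This includes multiple covers.
\end{fact}

Compactness of the manifold plays no role in Fact~\ref{f4}. To use the complex on an open manifold we have to keep the curves from escaping, and we make the following definitions for this purpose.

A $J$-holomorphic curve has \emph{size at most $T$} if the integral of $d\alpha$ over it is at most $T$, and its area $\int(da\wedge\alpha+d\alpha)$ in each slab $\{t\leq a\leq t+1\}$ is at most $T$.

\begin{definition}\label{confining}
A cylindrical pair is \emph{confining} if for every compact set $K$ and every $T>0$ there are a compact set $K'$ with $K\subset\inte K'$ and a number $\ell$ with the following property. Let $I$ be an open interval, and let $u$ be a proper $J$-holomorphic map to $I\times(\inte K'\setminus K)$ of size at most $T$. Then no path on $u$ whose heights stay at distance at least $\ell$ from the ends of $I$ projects to a path running from $K$ to $\partial K'$.
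\end{definition}

\begin{definition}
A cylindrical pair on $Y$ is \emph{tame} if:
\begin{itemize}
\item[(1)] it is confining and has no contractible closed orbit;
\item[(2)] its closed orbits in the class $\g$ are nondegenerate, and only finitely many have action below any given bound;
\item[(3)] cylinders in the class $\g$ satisfy the conclusion of Fact~\ref{f4}.
\end{itemize}
\end{definition}

For a tame pair, let $C(\alpha)$ be the complex generated by the orbits in the class $\g$. It is graded by the Conley--Zehnder index in a fixed trivialization of $\xi$ over $Y$. Let $C^{\leq T}(\alpha)$ be the subcomplex of action at most $T$, and let $HC(\alpha)$ and $HC^{\leq T}(\alpha)$ be the homologies.

The cylinders starting at a given orbit lie over a compact set. A bubble would be a finite energy plane and would give a contractible orbit \cite{Hof}. Hence cylinders degenerate only by breaking along orbits in the class $\g$. They are all somewhere injective, since $\g$ is primitive. So the usual compactness, transversality and gluing arguments for a primitive class apply; see \cite{BEHWZ} and \cite[Lecture 10]{We}. In particular $\partial^2=0$, because a small perturbation of $J$ makes the index two cylinders regular without changing the index one counts below a given action.

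\begin{lemma}\label{coinv}
Suppose that a pair on $Y$ lifts to a tame pair on $Y^k$, and let $G=\Z/k$ be the deck group. The coinvariant complex $C(Y^k,\alpha)_G$ is the complex of good orbits of $Y$ in the class $\g^k$, with the differential \eqref{diff}. Its homology is $HC(Y^k,\alpha)_G$.
\end{lemma}

\begin{proof}
An orbit $\gamma$ in the class $\g^k$ has $k/m(\gamma)$ lifts, which $G$ permutes transitively. The stabilizer of a lift acts trivially on its orientation line exactly when $\gamma$ is good \cite{BM}. A cylinder $u$ starting at $\gamma$ has $k/m(u)$ lifts, and $m(\gamma)/m(u)$ of them start at a given lift of $\gamma$. Finally, taking coinvariants is exact over $\Q$.
\end{proof}

\section{Construction}\label{sec:construction}

We now construct tame pairs on $Y$ whose closed orbits can be listed.

\subsection{Normal forms}\label{sec:normal}

\begin{proposition}\label{attained}
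Suppose that $s(Y)=p/q$ is attained, with $p,q$ coprime and $q\geq1$. Then $Y$ carries a contact circle action whose generic orbits are homotopic to $\g^q$. The quotient is a plane $P$, with one cone point of order $q$ if $q>1$. The Legendrian orbits lie over a union $\Gamma$ of $d(Y)$ disjoint properly embedded lines. Moreover, $P$ is exhausted by discs $D_1\subset D_2\subset\cdots$ such that:
\begin{itemize}
\item[(1)] $\Gamma\cap D_1$ is one arc, and the cone point lies in $D_1\setminus\Gamma$;
\item[(2)] every component of $\Gamma$ in the annulus $D_{i+1}\setminus\inte D_i$ is an arc which either crosses the annulus or has both ends on $\partial D_{i+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose the longitude so that $s\in[-1,0)$. By Fact~\ref{f1} there is a core torus $H_1$ of slope $s$ with $n=1$. The circle action $(\theta,\vartheta)\mapsto(\theta+qt,\vartheta+pt)$ on $N$ has its Legendrian orbits exactly on $\partial N(s)$. Perturb $\partial N(s)$ invariantly so that its image in the quotient crosses the image of $\partial N(s)$ in two points. By Fact~\ref{f2}, the resulting solid torus can be identified with $H_1$. This gives the action on $H_1$, with (1). We reverse the action if necessary, so that its orbits represent $\g^q$.

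Let $K_i$ be compact sets exhausting $Y$. Given $H_i$, choose a core torus $H_{i+1}$ containing $H_i\cup K_i$ in its interior, with $n(H_{i+1})$ as small as possible. Its slope is $s$ by Fact~\ref{f1}. Fact~\ref{f3} extends the action over $H_{i+1}$. The extension can be taken smooth, since an invariant characteristic foliation determines the invariant germ along a torus. Let $D_i$ be the quotient of $H_i$.

Suppose that an arc in $D_{i+1}\setminus\inte D_i$ had both ends on $\partial D_i$. Adding to $D_i$ a neighborhood of the half-disc which it cuts off would give a larger core torus with smaller $n$. This contradicts the choice of $H_i$, and proves (2).

So $\Gamma\cap D_i$ consists of $n(H_i)$ arcs, which lie on distinct lines of $\Gamma$. The number of lines is therefore $\lim n(H_i)$. This limit is $d(Y)$, again by the choice of the $H_i$.
\end{proof}

Let $V$ generate the action. Let $R_+$ and $R_-$ be the parts of $P$ over which $V$ is positively and negatively transverse to $\xi$. For a component $R$ of $P\setminus\Gamma$, let $b(R)$ be the number of lines in its boundary, and put
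\[
\rho_\pm=\sum_{R\subset R_\pm}\big(b(R)-1\big).
\]
Call the line which meets $D_1$ the \emph{first} line. The \emph{inner side} of any other line is the side containing $D_1$. Each region $R$ lies on the inner side of all its boundary lines except one, the exception being the first line if $R$ meets $D_1$. Hence $\rho_\pm$ is the number of lines, other than the first, which have $R_\pm$ on their inner side. In particular
\begin{equation}\label{sum}
\rho_++\rho_-=d(Y)-1.
\end{equation}

\begin{proposition}\label{unattained}
Suppose that $s=s(Y)$ is finite and not attained. Choose the longitude so that $s\in(-1,0]$, and let $x_\infty=-1/s\in(1,\infty]$. Then $Y$ is contactomorphic to $\{x<x_\infty\}\subset N$.
\end{proposition}

\begin{proof}
By Fact~\ref{f1}, $Y$ is exhausted by core tori $H_i$ with $n=1$ whose slopes lie in $(-1,0)$ and increase strictly to $s$. Decompose $H_1$ and the layers $H_{i+1}\setminus\inte H_i$ into basic slices. Applying Fact~\ref{f2} to each $H_i$, we see that all these slices have the same sign. The same is true for convex perturbations of the nested tori $N(\sigma(H_i))$. So a contactomorphism defined on $H_1$ extends over one layer after another.
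\end{proof}

If $s$ is attained and not an integer, the \emph{core} of $Y$ is the exceptional orbit of the action. If $s$ is finite and not attained, it is the circle $\{x=0\}$. In both cases the core is transverse to $\xi$. We call $Y$ \emph{positive} if the core, oriented by the coorientation of $\xi$, represents $\g$. Replacing $\g$ by $\g^{-1}$ reverses this property and exchanges $\rho_+$ with $\rho_-$.

\begin{lemma}\label{standard}
$Y$ is standard if and only if either $s(Y)=\infty$, or $s(Y)$ is an attained integer and $d(Y)=1$.
\end{lemma}

\begin{proof}
By Fact~\ref{f2}, $Y$ is standard when it is exhausted by core tori with $n=1$ and integer slope. These slopes are either unbounded or eventually constant, which gives the two alternatives. The converse follows from Fact~\ref{f1} and the definition of $d$.
\end{proof}

\subsection{Barriers}

Our forms will be confining because they are very large on a sequence of collars.

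\begin{lemma}\label{barrier}
Let $Z_i\cong T^2\times[-1,1]$ be disjoint collars of the boundaries of solid tori exhausting $Y$. Fix a contact form $\beta_i$ and a compatible complex structure on $\xi$ over each $Z_i$. There are constants $c_i^0$ such that the following holds. If $\beta|_{Z_i}=c_i\beta_i$ with $c_i\geq c_i^0$ for all large $i$, and $J$ induces the given complex structures, then $(\beta,J)$ is confining. So is its lift to any finite cover.
\end{lemma}

\begin{proof}
The substitution $a=c_ia'$ turns $J$ into the cylindrical structure of $\beta_i$ over $Z_i$. Consider a proper curve of size at most $T$ in $(t-c_i,t+c_i)\times\inte Z_i$, where $c_i\geq1$. Its area with respect to $da'\wedge\beta_i+d\beta_i$ is at most $4T/c_i$. If the curve meets $\{t\}\times T^2\times\{0\}$, the monotonicity lemma bounds this area below by some $\varepsilon_i>0$ independent of $c_i$.

Take $c_i^0=\max(1,i/\varepsilon_i)$. Given $K$ and $T$, choose $i>4T$ so large that $Z_i$ lies outside a solid torus containing $K$. Let $K'$ be the solid torus bounded by the outer boundary of $Z_i$, and let $\ell=c_i$. These satisfy Definition~\ref{confining}. A curve in a finite cover projects to a curve of the same size, which gives the last assertion.
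\end{proof}

\subsection{Reeb orbits}

\begin{proposition}\label{model}
Let $s(Y)$ be finite and $k\geq1$. There is a cylindrical pair $(\beta,J)$ on $Y$ whose lift to $Y^k$ is tame, and whose good orbits in the class $\g^k$ are as follows.
\begin{itemize}
\item[(1)] Suppose that $s=p/q$ is attained and $q\mid k$. There are $\rho_+$ positive hyperbolic orbits. If $q\geq3$ and $Y$ is positive, there are in addition one positive hyperbolic orbit and one elliptic orbit. If $q=1$, all the orbits have the same Conley--Zehnder index.
\item[(2)] In all other cases there is one orbit if $Y$ is positive, and none otherwise. This orbit is the $k$-fold cover of the core and has odd index.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The slope is not attained.} We use Proposition~\ref{unattained}. Choose $1<x_1<x_2<\cdots$ converging to $x_\infty$, with $x_1$ irrational and so close to $x_\infty$ that $[-1/x_1,s)$ contains no multiple of $1/k$. Let $h$ be a convex smoothing, near its corners, of
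\[
\max_i\ c_i^{-1}(1-x/x_i),\qquad 0\leq x<x_\infty .
\]
If the $c_i$ grow fast enough, then $h=c_i^{-1}(1-x/x_i)$ on the middle third of $(x_{i-1},x_i)$ for each $i\geq2$. Lemma~\ref{barrier} then applies to $\beta=\pm(d\theta+x\,d\vartheta)/h$, where the sign is given by the coorientation.

The Reeb field is $\pm\big((h-xh')\partial_\theta+h'\partial_\vartheta\big)$. Its slope is $-1/x^*$, where $x^*\in[x_1,x_\infty)$ is the zero of the tangent line to $h$ at $x$. So the closed orbits off the core are neither contractible nor in the classes $\g^{\pm k}$. The core is elliptic with irrational rotation number $-1/x_1$. This gives (2).

\smallskip
\emph{The slope is attained.} We use Proposition~\ref{attained}. Let $\alpha_0$ be an invariant contact form and $f=\alpha_0(V)$. The function $f$ vanishes transversely along $\Gamma$. Any smooth invariant function $F$ with the same signs, vanishing transversely along $\Gamma$, defines an invariant contact form $\beta=(F/f)\alpha_0$ with $\beta(V)=F$.

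Since $\iota_Vd\beta=-dF$, the Reeb flow projects to a Hamiltonian flow of $F$ on $P$. A closed orbit therefore lies over a critical point of $F$, over the cone point, or over a closed regular level curve. Over a critical point the Reeb field is $V/F$. A nondegenerate saddle in $R_\pm$ gives a positive hyperbolic orbit in the class $\g^{\pm q}$, whose action is proportional to $|F|$. All its covers have index $0$ in an invariant trivialization of $\xi$. If $q=1$, such a trivialization exists over all of $Y$.

Let $z$ be a uniformizing coordinate at the cone point $o$. We make $P$ a smooth plane by using $w=z^q$ as a coordinate there. Smooth functions on this plane lift to smooth functions on $Y$. We shall find $F$ whose only critical points on this plane are nondegenerate saddles, one on the inner side of each line other than the first.

By Proposition~\ref{attained} we can choose a proper function $\varrho$ on $P$ with $D_i=\{\varrho\leq i\}$ and a defining function $f_1$ for $\Gamma$, with the signs of $f$, as follows.
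\begin{itemize}
\item In suitable coordinates on $D_1$, $\varrho=u^2+v^2$ and $f_1=u$. There are no other critical points of $\varrho$.
\item Each line other than the first is tangent to the levels of $\varrho$ at exactly one point, its \emph{tip}. There are no other tangencies outside $D_1$.
\item The tips lie on distinct noninteger levels. Near a tip on the level $\varrho_0$ there are coordinates $(u,v)$ with $\varrho=\varrho_0+v$ and $f_1=\pm(u^2-v)$.
\end{itemize}
Put $F=e^{\varphi(\varrho)}f_1$, with $\varphi'>0$. On $D_1$ we have $\partial_uF>0$.

Outside $D_1$ and small open squares around the tips, the set where $df_1$ is proportional to $d\varrho$ is closed and disjoint from $\Gamma$. So $dF=e^\varphi(df_1+\varphi'f_1\,d\varrho)$ has no zero there, provided that $\varphi'$ exceeds a suitable locally bounded function of $\varrho$.

On the range of levels of each square, let $\varphi'$ be a large constant $\kappa$. There $F$ is a constant multiple of $e^{\kappa v}(u^2-v)$. Its only critical point is the nondegenerate saddle $(0,-1/\kappa)$, on the inner side of the line. Thus $F$ has $\rho_\pm$ saddles in $R_\pm$. It has no local extremum, and hence no closed regular level curve.

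Let $\varphi'$ also be constant near each integer level $i\geq2$. We may still increase $\varphi'$ freely on intervals which avoid these levels and the squares. In this way we make $\beta$ as large a multiple of a fixed form as we wish on a collar of each $\partial H_i$. So Lemma~\ref{barrier} applies. We also make the values of $|F|$ at the saddles tend to infinity, if there are infinitely many saddles. This finishes the construction for $q=1$.

Let $q>1$. The point $o$ is a regular point of $F$ in the coordinate $w$. After a $C^1$-small change, $F=F(o)+c\operatorname{Re}z^q$ near $o$, with $c>0$ and $z$ suitably rotated. If $q=2$, the core is negative hyperbolic. Its odd covers have odd index and its even covers are bad, which gives (1) and (2). If $q\geq3$, the linearized return map of the core is a rotation of order $q$. This gives (2) when $q\nmid k$, and (1) when $q\mid k$ and $Y$ is not positive.

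There remains the case in which $q\geq3$, $q\mid k$ and $Y$ is positive. As in \cite{CC,Go}, we split the degenerate critical point. Add $\varepsilon\chi(|z|)|z|^2$ to $F$, where $\chi$ is a cutoff function equal to $1$ near $0$. For small $\varepsilon>0$ the point $o$ becomes a nondegenerate minimum. One $\Z/q$-orbit of saddles appears, at $|z|^{q-2}=2\varepsilon/(qc)$. These give the two additional orbits in (1).

The new closed level curves surround $o$ in a region where $|z|^{q-2}=O(\varepsilon)$. Over this region the Reeb field is close to $V/F(o)$, and its projection has Lipschitz constant $O(\varepsilon)$. The periods of the nonconstant projected orbits therefore tend to infinity as $\varepsilon\to0$ \cite{Yo}. For small $\varepsilon$, the closed Reeb orbits over them lie in classes $\g^j$ with $j>k$.

In every case we finally choose $J$ generically away from the collars and apply Fact~\ref{f4}.
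\end{proof}

\section{Calculation}\label{sec:calculation}

\subsection{Covers of closed manifolds}

\begin{lemma}\label{cover}
Let $(\alpha,J)$ be a cylindrical pair on a closed $3$-manifold $M$, with $\alpha$ nondegenerate. Its lift to any cover $Y$ of $M$ is confining.
\end{lemma}

\begin{proof}
Use the metric $\alpha^2+d\alpha(\cdot,J\cdot)$, and fix $T$. There are finitely many simple closed orbits of period at most $T$ in $M$. Choose disjoint tubular neighborhoods of them, as thin as we like. Let $\mathcal V\subset Y$ be the union of those components of their preimage which contain a closed orbit of period at most $T$. The components of $\mathcal V$ have diameter bounded by some number $\Delta$. We claim that there is $\delta>0$ with the following property.
\begin{itemize}
\item[$(*)$] If a proper curve in $(t-1,t+1)\times B(y,2T)$ has size at most $T$ and passes through $(t,y)$, where $y\notin\mathcal V$, then the integral of $d\alpha$ over it is at least $\delta$.
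\end{itemize}

Suppose not, and take counterexamples with $t=0$, centers $y_n$, and $\int d\alpha\to0$. Cover $M$ by finitely many small balls. Each $B(y_n,3T)$ lies in a connected union of boundedly many lifts of these balls, and such unions have finitely many isomorphism types over $M$. After passing to a subsequence we may therefore regard all the curves as lying over one region, with $y_n\to y$.

By the compactness theorem for holomorphic curves of bounded area \cite[Proposition 3.3]{Ta}, a subsequence converges, as currents and locally as sets, to a curve through $(0,y)$ on which $d\alpha$ vanishes. The limit is tangent to $\partial_a$ and to the Reeb field. So it contains $(-1,1)\times\gamma$, where $\gamma$ is the trajectory of $y$ for time $3T/2$. The area bound shows that the image of $\gamma$ has length at most $T$. Thus $\gamma$ is closed, of period at most $T$, and $y_n\in\mathcal V$ for large $n$. This contradiction proves $(*)$.

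Choose an integer $m>T/\delta$. Let $K'$ be the closed neighborhood of $K$ of radius $(m+1)(4T+\Delta+2)$, and let $\ell=1$. A path from $K$ to $\partial K'$ contains $m$ points outside $\mathcal V$ whose balls of radius $2T$ are disjoint and lie in $\inte K'\setminus K$. By $(*)$, a curve containing a lift of this path as in Definition~\ref{confining} has $\int d\alpha\geq m\delta>T$.
\end{proof}

\subsection{Comparison of tame forms}

Let $SY$ be the symplectization of $(Y,\xi)$, with Liouville form $\lambda$. A contact form $\alpha$ defines a height $a$ on $SY$ by $\lambda=e^a\alpha$.

Let $(\alpha_\pm,J_\pm)$ be cylindrical pairs which agree outside a compact set $L$, with heights $a_\pm$. Take $c$ so large that $\{a_+\geq c\}$ and $\{a_-\leq-c\}$ are disjoint. A \emph{cobordism structure} from the first pair to the second is a $d\lambda$-compatible almost complex structure on $SY$ which equals $J_+$ on $\{a_+\geq c\}$, and equals $J_-$ on $\{a_-\leq-c\}$ and over $Y\setminus L$. Such structures exist.

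If the lower pair of one structure is the upper pair of another, we can translate the first upwards and stack them. They are then separated by a cylindrical \emph{neck}, of any length $R$.

\begin{lemma}\label{energy}
Let $u$ be a cylinder for a cobordism structure, with positive end at an orbit $\gamma$.
\begin{itemize}
\item[(1)] The part of $u$ in $\{a_+>c\}$ has size at most $2\A(\gamma)$. For $t>c$, the part in $\{a_+>t\}$ is connected.
\item[(2)] The action of the negative orbit, and the sizes of the parts in $\{a_-<-c\}$ and over $Y\setminus L$, are at most $C\A(\gamma)$. Here $C$ depends only on $c$.
\end{itemize}
For stacked structures the same holds with constants independent of $R$. The part above any level of the neck is connected, and the bounds for this part depend only on the upper structure.
\end{lemma}

\begin{proof}
Consider $1$-forms which equal a constant multiple of $\lambda$ on each noncylindrical range of heights, and equal $\phi(a)\alpha$ on the cylindrical ranges, with $\phi$ positive, bounded and nondecreasing. Their differentials are nonnegative on $u$. The function $\phi$ has to grow by a factor $e^{2c}$ across a noncylindrical range, but it may be constant along the neck and the ends. Apply Stokes' theorem to the part of $u$ above a regular level, once with $\phi$ constant on the cylindrical ranges and once with $\phi$ increasing across a given slab. The lower boundary term has the favorable sign, and we obtain all the bounds.

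A component above a regular level which does not contain the positive puncture is compact, and its boundary lies on that level. Stokes' theorem would give it negative area.
\end{proof}

Let $(\alpha,J)$ be tame on $Y$, and let $T>0$. Let $K$ be a compact neighborhood of the orbits in the class $\g$ of action at most $T$. We denote by $K(\alpha,T)$ and $\ell(\alpha,T)$ the set $K'$ and the number $\ell$ which Definition~\ref{confining} associates with $K$ and $2T$.

The next lemma is the key point. It places no condition on the upper form outside $K(\alpha,T)$.

\begin{lemma}\label{maps}
Let $W$ be an open solid torus containing $K(\alpha,T)$. Assume that one of $W$, $Y$ is an open contact submanifold of the other, the inclusion being a homotopy equivalence. Let $(\beta,J')$ be tame on $W$. Consider a cobordism structure on $SW$ to $(\beta,J')$, from any pair which agrees with $(\alpha,J)$ over $K(\alpha,T)$. After a small perturbation, counting index zero cylinders defines a chain map of degree zero
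\[
C^{\leq T}(\alpha)\longrightarrow C(\beta).
\]
Its chain homotopy class does not depend on the upper pair or on the structure. If $W=Y$ and $(\beta,J')=(\alpha,J)$, it is homotopic to the inclusion.
\end{lemma}

\begin{proof}
Write $K_0=K(\alpha,T)$ and $\ell=\ell(\alpha,T)$. Let $u$ start at a generator of $C^{\leq T}(\alpha)$. By Lemma~\ref{energy}(1) and the choice of $K_0$,
\begin{equation}\label{top}
\text{the part of $u$ in $\{a_+>c+\ell\}$ lies over $K_0$.}
\end{equation}
By Lemma~\ref{energy}(2), and since $(\beta,J')$ is confining, all of $u$ lies over a fixed compact subset of $W$.

Consider a sequence of such cylinders. A bubble is a finite energy plane, and by exactness its puncture is positive. If it forms in the lower end, it gives a contractible orbit of $\beta$. Otherwise, by \eqref{top}, it gives a contractible orbit of $\alpha$ in $K_0$. Neither exists. So a subsequence converges to a broken cylinder. By \eqref{top}, its upper levels are $J$-holomorphic cylinders over $K_0$. Conversely, all the cylinders which define the differential of $C^{\leq T}(\alpha)$ lie over $K_0$.

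To obtain transversality, perturb the structure in a precompact open neighborhood $\mathcal O$ of the part of $\{a_+=c+\ell+1\}$ over $K_0$, enlarging $c$ and $L$ afterwards. A cylinder which missed $\mathcal O$ would be holomorphic for the unperturbed structure, and this contradicts \eqref{top}. So every cylinder meets $\mathcal O$. All the cylinders are somewhere injective, so a generic perturbation makes them regular. The standard gluing theorem now shows that the count is a chain map.

Two choices of upper pair are joined by a path of pairs which agree with $(\alpha,J)$ over $K_0$. Two cobordism structures are joined by a path above it, with uniform $c$ and $L$. The same compactness and transversality arguments apply to this path and give a chain homotopy. For the last assertion, use $J$ itself as the cobordism structure. Its only cylinders of index at most zero are the trivial ones, and they are regular.
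\end{proof}

\begin{proposition}\label{compare}
Let $(\alpha,J)$ be tame on $Y$. Let $U\subset Y$ be an open solid torus containing $K(\alpha,T)$, whose inclusion is a homotopy equivalence, and let $(\beta,J')$ be any tame pair on $U$. Then in each degree
\[
\operatorname{rank}\big(HC^{\leq T}(\alpha)\to HC(\alpha)\big)\leq\dim HC(\beta).
\]
If $U$ and both pairs are lifted from a quotient of $Y$ by a finite cyclic deck group $G$, the same inequality holds for the coinvariants.
\end{proposition}

\begin{proof}
Choose a pair on $U$ which equals $(\alpha,J)$ over $K(\alpha,T)$ and equals $(\beta,J')$ outside a compact set $L$. Choose a generic cobordism structure $J^+$ from it to $(\beta,J')$. Lemma~\ref{maps} gives a chain map
\[
\Phi\colon C^{\leq T}(\alpha)\to C^{\leq T_1}(\beta)
\]
for some $T_1$. Let $T_2$ be the size bound which Lemma~\ref{energy} gives for $J^+$ and orbits of action at most $T$.

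Let $T'\geq T_1$. Let $K_1\subset U$ be a compact set containing $K(\beta,T')$, and also the set which Definition~\ref{confining} for $(\beta,J')$ associates with $L$ and $T_2$. Choose a pair $(\beta_1,J_1)$ on $Y$ which equals $(\beta,J')$ over $K_1$ and equals $(\alpha,J)$ outside a compact set. A generic cobordism structure $J^-$ from $(\beta_1,J_1)$ to $(\alpha,J)$ gives a chain map
\[
\Psi\colon C^{\leq T'}(\beta)\to C(\alpha).
\]

Over $K_1\setminus L$ the structure $J^+$ equals $J_1$. So we can extend it from $K_1$ to $Y$ by $J_1$. Stack the result above $J^-$ with a neck of length $R$, and call the new structure $J_R$. It is a cobordism structure to $(\alpha,J)$ from a pair which agrees with $(\alpha,J)$ over $K(\alpha,T)$. By Lemma~\ref{maps}, its chain map is homotopic to the inclusion.

Let $R\to\infty$. By Lemma~\ref{energy}, the cylinders starting in $C^{\leq T}(\alpha)$ lie over a compact set independent of $R$. Consider the part of such a cylinder above the bottom of the neck. It is connected, and it has size at most $T_2$ wherever the structure is cylindrical. By the choice of $K_1$, it lies over $K_1$ except within a bounded distance of the bottom of the neck.

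Thus in the neck the curves see only the form $\beta$, and again no plane can form. An index zero sequence converges to a $J^+$-cylinder followed by a $J^-$-cylinder. The $J^+$-cylinders lie over $K_1$, so they are the ones counted by $\Phi$. By gluing, the chain map of $J_R$ is $\Psi\Phi$ for large $R$.

Therefore $HC^{\leq T}(\alpha)\to HC(\alpha)$ factors through the map $HC^{\leq T_1}(\beta)\to HC^{\leq T'}(\beta)$, for every $T'\geq T_1$. The space $HC^{\leq T_1}(\beta)$ is finite dimensional. So for large $T'$ the image of this map injects into $HC(\beta)$, which proves the inequality.

In the equivariant case, take the compact sets to be invariant. An element of $G$ carries each of our choices to another choice of the same kind. By Lemma~\ref{maps}, after increasing $T_1$, the maps $\Phi$ and $\Psi$ commute with $G$ on homology. So we may pass to coinvariants.
\end{proof}

\begin{corollary}\label{invariance}
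Any two tame pairs on $(Y,\xi)$ have homology of the same dimension in each degree. The same holds for the coinvariants, if both pairs are lifted from a finite cyclic quotient. If $Y$ is standard, the homology of every tame pair is zero.
\end{corollary}

\begin{proof}
For the first two assertions take $U=Y$, let $T\to\infty$, and exchange the two pairs. If $Y$ is standard, let $U$ be the interior of a standard neighborhood which contains $K(\alpha,T)$. It has an attained integer slope and $d(U)=1$. By Proposition~\ref{model} and \eqref{sum}, it carries a tame pair with no orbit in the class $\g$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We prove the following more precise statement.

\begin{theorem}\label{refined}
Under the hypotheses of Theorem~\ref{main}, let $Y=Y_g$, with the generator $g$. Then $HC^{cyl,g^k}(M,\xi)$ is concentrated in one degree, and its dimension is:
\begin{itemize}
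\item[(a)] $\rho_+$, if $s$ is attained and $ks\in\Z$;
\item[(b)] $0$, if $s=\infty$;
\item[(c)] in all other cases, $1$ if $Y$ is positive and $0$ if it is not.
\end{itemize}
The index is even in case \textup{(a)} and odd in case \textup{(c)}.
\end{theorem}

\begin{proof}
Let $\alpha$ be hypertight and $J$ generic. The centralizer of $g^k$ is $\langle g\rangle$. So every orbit and every cylinder of $M$ in the class $g^k$ lifts uniquely to $Y$ in the class $\g^k$, with the same multiplicity. In particular there are finitely many such orbits below each action. By Lemma~\ref{cover} and Fact~\ref{f4}, the lift of $(\alpha,J)$ to $Y^k$ is tame. By Lemma~\ref{coinv},
\[
HC^{cyl,g^k}(M,\xi)\cong HC(Y^k,\alpha)_G,\qquad G=\Z/k .
\]

If $s=\infty$, then $Y^k$ also has infinite slope and is standard. So Corollary~\ref{invariance} gives (b).

Let $s$ be finite, and let $\beta$ be the form of Proposition~\ref{model}. By Corollary~\ref{invariance} and Lemma~\ref{coinv}, we may compute with the complex of good orbits of $\beta$ in the class $\g^k$. In case (c) this complex has at most one generator. In case (a) with $q=1$ it has $\rho_+$ generators, all in one even degree. The theorem follows in these cases.

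Now consider case (a) with $q>1$. The core tori of slope $s$ exhausting $Y$ lift to core tori of integer slope $ks$ exhausting $Y^k$. So $Y^k$ has an attained integer slope. Apply Proposition~\ref{model} and Corollary~\ref{invariance} to $Y^k$ and its generator. They show that $HC(Y^k,\beta)$ is concentrated in one even degree, and hence so are its coinvariants.

The coinvariant complex has either $\rho_+$ even generators and no odd one, or $\rho_++1$ even generators and one odd generator. In the second case the odd generator does not survive to homology, so the differential has rank one. In both cases the homology has dimension $\rho_+$.
\end{proof}

Applying Theorem~\ref{refined} to $g$ and to $g^{-1}$ and using \eqref{sum}, we obtain Theorem~\ref{main}. Corollary~\ref{vanishing} then follows from Lemma~\ref{standard}.

\subsection{Proof of Theorem~\ref{forcing}}

Let $Y=Y_g$ be nonstandard. By Lemma~\ref{standard}, \eqref{sum} and Proposition~\ref{model} with $k=1$, after possibly inverting $g$ there is a tame pair $(\beta,J')$ on $Y$ with an orbit $\gamma_0$ which is nonzero in $HC(\beta)$. Put $T=\A(\gamma_0)$.

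First let $\alpha$ be a nondegenerate form on $M$. Choose any cylindrical $J$ and lift the pair to $Y$. It is confining by Lemma~\ref{cover}, though it need not be tame.

We repeat the construction of $J_R$ with $U=Y$ and with the roles of the two forms exchanged. The upper structure goes from a pair agreeing with $(\beta,J')$ over $K(\beta,T)$ to $(\alpha,J)$. It gives a size bound $T_2$. Let $K_1$ be the set which Definition~\ref{confining} for $(\alpha,J)$ associates with $L$ and $T_2$. The pair on the neck agrees with $(\alpha,J)$ over the $2T_2$-neighborhood of $K_1$, and with $(\beta,J')$ outside a compact set. The lower structure ends at $(\beta,J')$.

For fixed $R$, Lemma~\ref{maps} involves only the two ends of $J_R$, so it applies. Its chain map is homotopic to the inclusion and therefore does not send $\gamma_0$ to zero. By compactness there is a $J_R$-holomorphic cylinder $u_R$ starting at $\gamma_0$. As before, the part of $u_R$ in the neck has size at most $T_2$, and it lies over $K_1$ except within a bounded distance of the bottom.

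Take $\mathcal V$ and $\delta$ as in the proof of Lemma~\ref{cover}, for the bound $T_2$ and very thin tubular neighborhoods. For large $R$ the neck contains a slab of height $4$, away from its bottom, on which $u_R$ has $\int d\alpha<\delta$. By $(*)$, the part of $u_R$ in the middle half of this slab lies over $\mathcal V$. By the coarea formula, some regular level there meets $u_R$ in a union of circles of total length at most $T_2$.

Orient these circles as the boundary of the lower part of $u_R$. Then $\alpha$ is positive on them, and their total class is $\g$. Each of them is embedded in the domain cylinder, so it represents $1$, $\g$ or $\g^{-1}$. Hence one circle $\kappa$ represents $\g$.

The circle $\kappa$ lies in a thin neighborhood of a simple closed orbit $\gamma\subset Y$ of period at most $T_2$. So it is homotopic to $\gamma^m$ for some $m$, and $m=\pm1$ because $\g$ is a generator. On this neighborhood $\alpha$ differs by at most $\varepsilon$ from a closed form with period $\A(\gamma)$, where $\varepsilon\to0$ as the neighborhood shrinks. Thus
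\[
0<\int_\kappa\alpha\leq m\A(\gamma)+\varepsilon T_2 .
\]
The periods of closed orbits are bounded below, so $m=1$ for small $\varepsilon$. The projection of $\gamma$ to $M$ is a closed orbit in the class $g$, of period at most $T_2$.

Finally, let $\alpha$ be degenerate. Approximate it in $C^\infty$ by nondegenerate forms $\alpha_n$ for $\xi$. The set $L$ and the constant $c$ of the upper structure can be chosen independently of $n$, and hence so can $T_2$. The resulting orbits of $\alpha_n$ subconverge in $M$ to a closed orbit of $\alpha$ in the class $g$. \qed

\begin{remark}
Suppose that $d(Y)=n$, that the slope has denominator $q>1$, and that $R_+$ is a single region containing the cone point. Then $\rho_+=n-1$ and $\rho_-=0$. The rank in the class $g^k$ is $n-1$ if $q\mid k>0$, is $1$ if $q\nmid k>0$, and is $0$ if $k<0$. These are the ranks found for sutured solid tori in \cite{Go}.
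\end{remark}

\begin{remark}
Theorem~\ref{main} can also be read from dynamics to topology. Consider a contact Anosov flow with orientable invariant foliations on a hyperbolic manifold. All its closed orbits are positive hyperbolic, and each is freely homotopic to infinitely many others \cite{Ba,Fe}. Let $g$ be primitive. Then $d(Y_g)=\infty$ if $g$ or $g^{-1}$ is represented by a closed orbit, and $Y_g$ is standard otherwise.
\end{remark}

\end{document}
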